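\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Caching and Delivery via Interference Alignment and File Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give new coded caching schemes for $N$ files and $K\geq N$ users. The first scheme aligns the interference from all unwanted files in one subspace of each cache, and prunes from each file a part that no cache involves. For $N\geq 3$ it strictly improves the points $t=2,\ldots,K-1$ of the interference elimination scheme of Tian and Chen, and it also improves the later virtual-user scheme of Lu, Liu, Kang and Li. For all $K\geq 2N\geq 6$ it reaches points outside the known inner bound. When $2N\leq K\leq N(N+1)/2$ we prove a matching information-theoretic converse, which determines the optimal tradeoff on a new interval of cache sizes starting at $1/K$. A second scheme improves the Tian--Chen tradeoff for two files and every $K\geq 4$. For example, it achieves $(M,R)=(4/9,34/27)$ with four users.
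\end{abstract}

\section{Introduction}

A server often knows its library long before it knows the requests, and it can use that time to fill the memories of its users. In the model of Maddah-Ali and Niesen \cite{MAN}, there are $N$ files of equal size, and each of $K$ users stores $M$ files' worth of data. Each user then asks for one file, and the server answers all users with a single broadcast of $R$ files' worth of data. The problem is to find the achievable pairs $(M,R)$ for worst-case demands.

The answer is known when the caches are uncoded \cite{YMA}, and in general it is known up to a factor of about two \cite{YMA2}. When $N\leq K$ and the caches are small, coding across files in the caches helps. Chen, Fan and Letaief \cite{CFL} used it to settle the range $M\leq 1/K$. Tian and Chen \cite{TC} extended their point to the family
\begin{align}
\left(\frac{t[(N-1)t+K-N]}{K(K-1)},\ \frac{N(K-t)}{K}\right),\qquad t=0,1,\ldots,K, \label{eq:TC}
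\end{align}
and further points were found in \cite{AG,GV,ZT}. For $K\leq 2N-1$, Vijith Kumar, Rai and Jacob \cite{VRJ} proved that the scheme of G\'omez-Vilardeb\'o \cite{GV} is optimal on an interval starting at $1/K$. For $K\geq 2N$ no such interval was known, to our knowledge, even for $(N,K)=(2,4)$; see \cite{Tian} and the recent summary in \cite{Tun}. A scheme designed for private demands by Lu, Liu, Kang and Li \cite{LLKL} must also be counted among the known ones, since it remains valid without the privacy requirement.

In this work we improve on these results in three ways. First, we write a code with the performance of \cite{LLKL} in exterior algebra. In this form one sees that part of each file never enters any cache, and that this part can be removed without harming the decoding. Second, we prove that the pruned code is optimal on an interval starting at $1/K$ whenever $2N\leq K\leq N(N+1)/2$. Third, for two files, we go below (\ref{eq:TC}) by letting the popularity of the files decide how the transmission is divided between them.

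The results are stated in Section \ref{sec:main}, and Section \ref{sec:pre} collects the background. Two examples in Section \ref{sec:ex} lead to the general schemes of Section \ref{sec:scheme}. The proofs are in Section \ref{sec:proof}, and Section \ref{sec:con} concludes. A combinatorial lemma is proved in the appendix.

\section{Main Theorems}\label{sec:main}

Throughout, $2\leq N\leq K$, $[n]=\{1,\ldots,n\}$, and $\binom{a}{b}=0$ unless $0\leq b\leq a$. We put
\[
L=K(N-1)+1 .
\]

\begin{theorem}\label{thm:main}
For integers $1\leq j\leq L$ and $0\leq b\leq L-K$, let
\begin{align}
M_{j,b}=\frac{\binom{L}{j-1}-\binom{L-N}{j-1-N}}{\binom{L}{j}-\binom{b}{j}},\qquad
R_{j,b}=N-\frac{N\binom{L-1}{j-1}}{\binom{L}{j}-\binom{b}{j}} . \label{eq:new}
\end{align}
If $b\leq L-K-1$, the pair $(M_{j,b},R_{j,b})$ is achievable. If $b=L-K$, the pair $(M_{j,b},\max\{R_{j,b},N-1\})$ is achievable. Binary linear codes suffice.
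\end{theorem}

The points with $b=0$ are those of \cite[Theorem 1]{LLKL}, and the contribution of Theorem \ref{thm:main} is the case $b>0$. Whenever $j\leq b$, the point $(M_{j,0},R_{j,0})$ is a proper convex combination of $(0,N)$ and $(M_{j,b},R_{j,b})$. The new point therefore lies outside every convex inner bound that contains $(0,N)$ and has $(M_{j,0},R_{j,0})$ as a corner. Taking $b=L-K-1=K(N-2)$, we improve each corner $j=1,\ldots,K(N-2)$ of the scheme in \cite{LLKL}.

The points $t=1$ and $t=K$ of (\ref{eq:TC}) are the cases $(j,b)=(1,L-K)$ and $(L,0)$. For $N\geq3$, all points between them are improved.

\begin{corollary}\label{cor:TC}
Let $3\leq N\leq K$, $2\leq t\leq K-1$ and $p=t/K$. The rate $N(K-t)/K$ is achievable with a cache that is strictly smaller than the one in (\ref{eq:TC}), and no larger than $p+p^2+\cdots+p^N$.
\end{corollary}

For example, when $(N,K)=(4,20)$, the rate $13/5$ needs $M<0.531$ instead of $259/380\approx0.682$. This corollary uses only $b=0$, so it is a consequence of \cite{LLKL}, although we have not seen it stated.

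The next two theorems go beyond all the earlier schemes taken together. Both are conveniently expressed through the affine function
\begin{align}
\Phi(M,R)&=NK(K-1)M+K(K+1)R-N(K-1)(K+2)\nonumber\\
&=K(K+1)(NM+R-N)-2N(KM-1). \label{eq:Phi}
\end{align}
It vanishes at the point $(1/K,\,N-N/K)$ of \cite{CFL}. Proposition \ref{prop:compare} will show that, for $K\geq2N$, the known inner bound lies in the half-plane $\Phi\geq 0$. If moreover $N\geq3$, it touches the line $\Phi=0$ only at that point.

\begin{theorem}\label{thm:exact}
Let $N\geq3$, $K\geq 2N$, and $M^*=\frac{2L}{K(2L-K-1)}$. Every pair with $\Phi(M,R)=0$ and $1/K\leq M\leq M^*$ is achievable. If in addition $K\leq N(N+1)/2$, then every achievable pair satisfies $\Phi(M,R)\geq0$, and hence the optimal rate is
\begin{align}
R^*(M)=\frac{N(K-1)(K+2-KM)}{K(K+1)},\qquad \frac1K\leq M\leq M^* .
\end{align}
\end{theorem}

The converse covers all codes, linear or not. In the smallest case, $(N,K)=(3,6)$, the optimal tradeoff on $[1/6,13/57]$ is $15M+7R=20$.

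When $N=2$, the line $\Phi=0$ joins the points $t=1$ and $t=2$ of (\ref{eq:TC}), and it can be crossed.

\begin{theorem}\label{thm:two}
For $N=2$ and $K\geq4$, the pairs
\begin{align}
&\left(\frac{4K}{3K^2-4K+4},\ 2-\frac{4K(2K-3)}{(K-1)(3K^2-4K+4)}\right),\label{eq:twoa}\\
&\left(\frac{3}{2K},\ 2-\frac3K+\frac{3}{2K(K-1)}\right)\label{eq:twob}
\end{align}
are achievable. The first has $\Phi<0$ for all $K\geq4$, and the second has $\Phi<0$ for all $K\geq8$.
\end{theorem}

For $(N,K)=(2,4)$ and $M=4/9$, the rate drops from $19/15\approx1.267$ to $34/27\approx1.259$. The computed outer bound of \cite{Tian} at this point is about $1.253$, so a gap remains.

\section{Preliminaries}\label{sec:pre}

The files $W_1,\ldots,W_N$ are independent and uniform. The cache $Z_k$ of user $k$ is a function of the files, and so is the transmission $X_d$ for the demand $d=(d_1,\ldots,d_K)$. User $k$ must recover $W_{d_k}$ from $(Z_k,X_d)$, with error probability vanishing as the file size grows. All our codes are linear and have no error. For such a code, user $k$ can decode exactly when $Z_k=0$ and $X_d=0$ together force $W_{d_k}=0$.

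\subsection{Known Caching Schemes and Bounds}\label{sec:known}

Call a code a \emph{segment scheme of order $t$} if it has the following properties:
\begin{itemize}
\item each file is split into $\binom Kt$ equal segments $W_{n,\mathcal S}$, indexed by the $t$-subsets $\mathcal S$ of $[K]$;
\item $Z_k$ depends only on the segments with $k\in\mathcal S$;
\item if $t\geq2$, user $k$ can recover all these segments, of all files, after the delivery.
\end{itemize}
The schemes of \cite{CFL,AG,GV} are segment schemes of order one. The uncoded placements of \cite{MAN,YMA}, the scheme of \cite{TC}, and the schemes of Zhang and Tian \cite{ZT} that interpolate between them are segment schemes of general order.

The virtual-user scheme of \cite{LLKL} is of a different kind. It exchanges the roles of cache and transmission in the scheme of \cite{YMA} for $L$ users, building on \cite{GRK}, and achieves
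\begin{align}
\left(\frac{\binom{L}{r+1}-\binom{L-N}{r+1}}{\binom Lr},\ \frac{Nr}{L}\right),\qquad r=0,1,\ldots,L. \label{eq:LLKL}
\end{align}
This is (\ref{eq:new}) with $b=0$ and $j=L-r$. The other points in \cite{LLKL} are convex combinations of $(0,N)$ and points of \cite{GV}. By the \emph{known inner bound} we mean the region obtained by memory sharing among (\ref{eq:LLKL}) and all segment schemes. We know of no better one for $K\geq2N$.

On the converse side, \cite{VRJ} proves $K(N-1)M+KR\geq KN-1$ for $N\leq K\leq 2N-1$. At $K=2N-1$ this is the inequality $\Phi\geq0$. Our converse shares with \cite{VRJ} the idea of conditioning on $N-1$ files and passing through the caches one at a time. The new step is to balance the resulting losses over demands of different types. An inequality of the form $\Phi\geq0$, with $K+1$ in place of $K$, appears in \cite[Theorem 3]{LLKL} for private demands, but that result does not apply without privacy.

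\subsection{Exterior Powers}

Let $Q$ be a vector space with basis $e_1,\ldots,e_L$. The exterior power $\Lambda^jQ$ has a basis of $\binom Lj$ monomials $e_{i_1}\wedge\cdots\wedge e_{i_j}$ with $i_1<\cdots<i_j$, and $v\wedge v=0$ for all $v\in Q$. A linear form $x$ on $Q$ defines the contraction $\iota_x:\Lambda^jQ\to\Lambda^{j-1}Q$, which satisfies
\begin{align}
\iota_x(v\wedge w)+v\wedge\iota_xw=x(v)\,w,\qquad v\in Q,\ w\in\Lambda^jQ. \label{eq:cartan}
\end{align}
If $x$ is the $i$-th coordinate, $\iota_x$ deletes $e_i$ from the monomials that contain it, up to sign, and annihilates the others. In particular, $\iota_x$ vanishes on $\Lambda^jB$ if $x$ vanishes on the subspace $B$.

\section{Two Examples}\label{sec:ex}

In both examples it is easiest to describe the transmission by what it leaves undetermined.

\subsection{A Code for $(N,K)=(3,6)$: Alignment and Pruning}

Here $L=13$, and we take $j=2$. Think of each file as an alternating $13\times13$ matrix, which holds $78$ symbols. There are row vectors $x_{k,n}$ of length $13$, and for each demand a column vector $D$, such that $x_{k,n}D$ is $1$ if $d_k=n$ and $0$ otherwise. User $k$ caches the $13$ symbols
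\[
x_{k,1}W_1+x_{k,2}W_2+x_{k,3}W_3 .
\]
The server reveals each file up to a matrix $Du^{T}-uD^{T}$, which leaves $12$ unknown symbols per file. If $d_k\neq n$, then $x_{k,n}(Du^T-uD^T)$ is a multiple of $D^T$. The two unwanted files thus interfere in a single common dimension, and the other $12$ dimensions deliver the wanted file.

Now choose a basis for file $n$ in which $x_{1,n},\ldots,x_{6,n}$ are the first six coordinates. The lower right $7\times7$ block of $W_n$ enters no cache, so we delete its $21$ symbols from the file. When all files are requested, $12$ symbols per file are still left undetermined. Otherwise, sending the requested files has rate at most $2$. We obtain
\[
(M,R)=\left(\frac{13}{57},\frac{3(57-12)}{57}\right)=\left(\frac{13}{57},\frac{45}{19}\right),
\]
which lies on the line $15M+7R=20$.

\subsection{A Code for $(N,K)=(2,4)$: Unequal Sharing of the Transmission}

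Each of the files $A$ and $B$ has nine symbols. Six are attached to the pairs of users, and are written $A_{12},\ldots,A_{34}$ for file $A$. The other three form a vector $(z_1,z_2,z_3,z_4)$ with zero sum. User $k$ \emph{sees} four symbols of each file, namely $z_k$ and the symbols of its three pairs. It caches four generic combinations of these eight symbols. Fractions below are realized by using three copies of the code.

For the demand $(A,A,B,B)$, consider the following four directions in file $A$:
\[
A_{12}=1;\qquad z=(1,-1,0,0);\qquad A_{13}=A_{23}=1;\qquad A_{14}=A_{24}=1 .
\]
Users $1$ and $2$ each see them as independent. The first two are invisible to users $3$ and $4$, and each of the last two is visible to just one of these users. The server leaves undetermined the first two directions and two thirds of each of the last two, and treats $B$ likewise. Every user then faces $10/3+2/3=4$ unknowns.

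For the demand $(A,B,B,B)$, the server leaves four dimensions of $A$ undetermined, arranged so that each of users $2,3,4$ sees $4/3$ of them. It leaves only $8/3$ dimensions of $B$ undetermined, all invisible to user $1$. Again every user faces four unknowns.

In both cases $20/3$ of the $18$ symbols are not sent, so $(M,R)=(4/9,34/27)$. It was observed in \cite{Tian} that the two demand types behave differently, with $(1/3,4/3)$ achievable for the first but not the second. Our code balances such a component against one that favors the second type.

\section{The General Coding Schemes}\label{sec:scheme}

For Theorem \ref{thm:main} we work over $\F_2$. Let $Q$ be the space of $K\times N$ matrices whose $K$ row sums are all equal, so that $\dim Q=L$. Let $x_{k,n}$ be the linear form that reads entry $(k,n)$, and write $\iota_{k,n}$ for its contraction. A demand $d$ is represented by the matrix $D\in Q$ with ones in the positions $(k,d_k)$ and zeros elsewhere.

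The matrices in $Q$ whose $n$-th column is zero form a subspace of dimension $L-K$. If $b=L-K$, let $B_n$ be this subspace. Those of its members that also have zero row sums form a subspace of dimension $L-K-1$. If $b\leq L-K-1$, let $B_n$ be any $b$-dimensional subspace of this smaller space.

\subsection{Caching Strategy}

File $n$ is an element of the quotient space
\[
W_n\in\Lambda^jQ\,/\,\Lambda^jB_n ,
\]
whose dimension is $\binom Lj-\binom bj$. User $k$ caches
\begin{align}
Z_k=\sum_{n=1}^N\iota_{k,n}W_n\in\Lambda^{j-1}Q .
\end{align}
This is well defined because $x_{k,n}$ vanishes on $B_n$.

\subsection{Transmission Strategy}

Suppose first that $D\notin B_n$ for all $n$. This holds for every demand if $b\leq L-K-1$, since the row sums of $D$ equal one. It also holds for $b=L-K$ if all files are requested, since then $D$ has no zero column. The server sends, for each $n$, the class of $W_n$ in
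\begin{align}
\Lambda^jQ\,/\,\big(\Lambda^jB_n+D\wedge\Lambda^{j-1}Q\big). \label{eq:delivery}
\end{align}
In the remaining case, $b=L-K$ and at most $N-1$ files are requested. The server then sends these files in full.

\subsection{The Scheme for Two Files}\label{sec:two}

For Theorem \ref{thm:two} we use a large finite field $\F_q$. The \emph{block} on a set $T\subseteq[K]$ with $|T|\geq2$ is the space $\{z\in\F_q^T:\sum_{k\in T}z_k=0\}$. An \emph{$h$-layer} is the direct sum of the blocks on all $h$-subsets of $[K]$. Both files take values in a space $V$ that is a direct sum of layers.

Let $\phi_k:V\to\F_q^P$ read the coordinate $z_k$ of every block whose set contains $k$. Each $h$-layer contributes $(h-1)\binom Kh$ to $\dim V$ and $\binom{K-1}{h-1}$ to $P$. We also define $\nu_s$, for $1\leq s\leq K-1$, by letting each $h$-layer contribute $\binom{K-s}{h-1}$ to it. All these quantities scale linearly when $V$ is replaced by several copies of itself. We may therefore use rational multiplicities and assume any fixed divisibility conditions.

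\begin{lemma}\label{lem:subspace}
Let $q\geq K$, let $I\subset[K]$ have size $s$ with $1\leq s\leq K-1$, and let $0\leq y\leq P$ be rational. After scaling, there is a subspace $U\subseteq V$ of dimension $P-y$ such that $\phi_i$ is injective on $U$ for every $i\in I$, and
\[
\dim\phi_k(U)\leq\frac{\max\{\nu_s-y,0\}}{K-s}\qquad\text{for every }k\notin I .
\]
\end{lemma}

\begin{proof}
In each $h$-layer, group the blocks that meet $I$ according to $J=T\setminus I$.

Suppose $|J|\leq h-2$, and consider the vectors of this group that are supported on coordinates in $I$. Every $\phi_i$ with $i\in I$ maps them onto the $\binom{s-1}{h-|J|-1}$ coordinates that user $i$ reads in the group. The $s$ kernels have equal codimension, so they have a common complement: it can be built one vector at a time, as a space over $\F_q$ is not a union of $s<q$ proper subspaces. Take a basis of this complement. Its vectors are invisible to all users outside $I$.

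Suppose $|J|=h-1$, and choose $k\in J$. Take the single vector that has $z_i=1$ and $z_k=-1$ in the block on $J\cup\{i\}$ for every $i\in I$, and is zero elsewhere. Outside $I$ only user $k$ sees it, and we \emph{charge} it to $k$.

Different groups occupy different coordinates of $\phi_i$. Thus we have chosen $P$ vectors in all, and each $\phi_i$ with $i\in I$ maps them to a basis of $\F_q^P$. Exactly $\nu_s$ of them are charged. Letting $k$ run evenly through $J$ over the copies of a layer spreads the charges evenly over the $K-s$ users outside $I$. Now discard $y$ vectors, taking the charged ones first and evenly among these users. The rest span $U$.
\end{proof}

User $k$ caches the $P$ symbols
\[
Z_k=\phi_k(W_1)+G_k\,\phi_k(W_2),
\]
where the $P\times P$ matrix $G_k$ will be chosen generically, as in \cite{TC}. If only one file is requested, the server sends it. Otherwise, let $I$ be the set of users requesting $W_1$, and let $s=|I|$. Choose rational numbers $y,y'\in[0,P]$ with
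\begin{align}
sy+y'\geq\nu_{K-s},\qquad y+(K-s)y'\geq\nu_s . \label{eq:yy}
\end{align}
Let $U$ be given by Lemma \ref{lem:subspace} for $(I,y)$, and $U'$ for $([K]\setminus I,y')$. The server sends $W_1$ modulo $U$ and $W_2$ modulo $U'$.

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{Correctness}

\begin{prop}\label{prop:correct}
With the transmission (\ref{eq:delivery}), every user can decode its file.
\end{prop}

\begin{proof}
Suppose $X_d=0$ and $Z_k=0$. By (\ref{eq:delivery}), each $W_n$ has a representative of the form $w_n=D\wedge u_n$, so $D\wedge w_n=0$. By (\ref{eq:cartan}),
\[
0=D\wedge Z_k=\sum_{n=1}^N\big(x_{k,n}(D)\,w_n-\iota_{k,n}(D\wedge w_n)\big)=w_{d_k}.
\]
Hence $W_{d_k}=0$.
\end{proof}

\begin{prop}\label{prop:correcttwo}
If $q>2^KP$, the matrices $G_k$ in Section \ref{sec:two} can be chosen so that every user can decode under every demand.
\end{prop}

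\begin{proof}
Consider a demand in which both files are requested. For $k\in I$, Lemma \ref{lem:subspace} and (\ref{eq:yy}) give
\[
\dim\phi_k(U)+\dim\phi_k(U')\leq P-y+\frac{\max\{\nu_{K-s}-y',0\}}{s}\leq P .
\]
The same bound holds for $k\notin I$ by symmetry. So there is a nonzero polynomial of degree at most $P$ in the entries of $G_k$ whose nonvanishing implies $\phi_k(U)\cap G_k\phi_k(U')=\{0\}$. Indeed, take a suitable maximal minor of the matrix formed by a basis of $\phi_k(U)$ and the image under $G_k$ of a basis of $\phi_k(U')$. The product of these polynomials over the $2^K-2$ demands, multiplied by $\det G_k$, has degree less than $q$. Choose $G_k$ where this product is nonzero.

If $X_d=0$, then $W_1\in U$ and $W_2\in U'$. If also $Z_k=0$, then $\phi_k(W_1)=\phi_k(W_2)=0$ by the choice of $G_k$. The injectivity in Lemma \ref{lem:subspace} now gives $W_{d_k}=0$.
\end{proof}

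\subsection{Performance}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For fixed $k$, the forms $x_{k,1},\ldots,x_{k,N}$ are linearly independent on $Q$. Take a basis $e_1,\ldots,e_L$ in which they are the first $N$ coordinates. No monomial of $\iota_{k,n}W_n$ contains $e_n$, so no monomial of $Z_k$ contains all of $e_1,\ldots,e_N$. The cache thus needs at most $\binom L{j-1}-\binom{L-N}{j-1-N}$ symbols.

If $D\notin B_n$, take a basis of $Q$ that includes $D$ and a basis of $B_n$. Then $D\wedge\Lambda^{j-1}Q$ and $\Lambda^jB_n$ are spanned by disjoint sets of monomials. So the space (\ref{eq:delivery}) has dimension $\binom Lj-\binom bj-\binom{L-1}{j-1}$. Dividing by the file size gives (\ref{eq:new}), and Proposition \ref{prop:correct} gives decodability. The remaining demands, which occur only for $b=L-K$, need rate at most $N-1$.
\end{proof}

\begin{proof}[Proof of achievability in Theorem \ref{thm:exact}]
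Take $j=2$ and $b=L-K$. The file size is $K(2L-K-1)/2$ and the cache size is $L$, so $M_{2,b}=M^*$. Also
\[
N-R_{2,b}=\frac{2N(L-1)}{K(2L-K-1)}=\frac{2N(N-1)}{K(2N-3)+1}\leq1
\]
for $K\geq2N$, so $(M^*,R_{2,b})$ is achievable. At this point
\[
NM^*+R_{2,b}-N=\frac{2N}{K(2L-K-1)},\qquad KM^*-1=\frac{K+1}{2L-K-1},
\]
and (\ref{eq:Phi}) gives $\Phi=0$. Memory sharing with the point $(j,b)=(1,L-K)$ gives the whole segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Proposition \ref{prop:correcttwo}, the scheme has $M=P/\dim V$, and its rate is $2-(2P-y-y')/\dim V$ when both files are requested. The claimed rates exceed $1$, so the demands for a single file are also covered.

For (\ref{eq:twoa}), use the $2$-layer with multiplicity $1$ and the $K$-layer with multiplicity $\lambda=(K-1)(K-2)/(K+2)$. Then
\[
P=\frac{2K(K-1)}{K+2},\qquad \dim V=\frac{(K-1)(3K^2-4K+4)}{2(K+2)} .
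\]
Moreover $\nu_1=K-1+\lambda$, and $\nu_s=K-s$ for $s\geq2$. For $2\leq s\leq K-2$, the choice
\[
y=\frac{(s-1)(K-s)}{s(K-s)-1},\qquad y'=\frac{s(K-s-1)}{s(K-s)-1}
\]
satisfies (\ref{eq:yy}) with equality. Since $s(K-s)\leq K^2/4$,
\[
y+y'=2-\frac{K-2}{s(K-s)-1}\leq\frac{2K}{K+2}.
\]
For $s=1$, take $y=0$ and $y'=1+\lambda/(K-1)=2K/(K+2)$, which also satisfies (\ref{eq:yy}). The case $s=K-1$ is symmetric. This gives (\ref{eq:twoa}), where
\[
\Phi=-\frac{8(K^2-4K+2)}{(K-1)(3K^2-4K+4)}<0 .
\]

For (\ref{eq:twob}), use only the $3$-layer. Then $P=\binom{K-1}2$, $\dim V=2\binom K3$ and $\nu_s=\binom{K-s}2$. The choice $y=(s-1)/2$, $y'=(K-s-1)/2$ satisfies (\ref{eq:yy}), and $y+y'=(K-2)/2$ for every $s$. This gives (\ref{eq:twob}), where $\Phi=\frac{7-K}{2(K-1)}$.
\end{proof}

\subsection{The Outer Bound}

Entropies are normalized by the file size. Each use of decodability below carries a Fano term that vanishes as the file size grows. There are finitely many such terms, and we omit them. Write $W$ for the whole library and $W_{\bar n}$ for all files except $W_n$. For a demand $d$, define
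\[
a_{d,n}=M-H(W_n|X_d),\qquad \rho_d=\sum_{n=1}^NH(W_n|X_d)-H(W|X_d)\geq0 .
\]
Since $H(W|X_d)\geq N-R$, these quantities share a common budget:
\begin{align}
\sum_{n=1}^Na_{d,n}+\rho_d\leq\Delta:=NM+R-N . \label{eq:budget}
\end{align}
As $W_{d_k}$ is determined by $(Z_k,X_d)$, we also have
\begin{align}
H(Z_k|X_d,W_{d_k})=H(Z_k|X_d)-H(W_{d_k}|X_d)\leq a_{d,d_k}. \label{eq:interf}
\end{align}

\begin{lemma}\label{lem:step}
Let $d_i=n$, and let $\mathcal U$ be a set of users none of whom requests $W_n$. Write $Z_{\mathcal U}$ for their caches. Then
\[
H(Z_i|Z_{\mathcal U},W_{\bar n})\geq M-\rho_d-a_{d,n}-\sum_{k\in\mathcal U}a_{d,d_k}.
\]
\end{lemma}

\begin{proof}
Conditioning on $X_d$ and using decodability at user $i$,
\begin{align}
H(Z_i|Z_{\mathcal U},W_{\bar n})\geq H(W_n|Z_{\mathcal U},W_{\bar n},X_d)\geq H(W_n|W_{\bar n},X_d)-\sum_{k\in\mathcal U}H(Z_k|W_{\bar n},X_d). \label{eq:chain}
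\end{align}
For the first term on the right,
\begin{align}
H(W_n|W_{\bar n},X_d)\geq H(W|X_d)-\sum_{n'\neq n}H(W_{n'}|X_d)=M-a_{d,n}-\rho_d . \label{eq:own}
\end{align}
Each term of the sum in (\ref{eq:chain}) is at most $a_{d,d_k}$ by (\ref{eq:interf}), because $W_{\bar n}$ includes $W_{d_k}$.
\end{proof}

We will apply Lemma \ref{lem:step} once for each value of $\ell=|\mathcal U|+1$. The demands will be chosen so that the losses add up to multiples of the budget (\ref{eq:budget}).

A \emph{profile} is a vector $m$ of $N$ positive integers with sum $K$. An integer vector $w$ is \emph{$(\ell,m)$-admissible} if $0\leq w_n\leq m_n$ for all $n$, $\sum_nw_n=\ell$, and some coordinate of $w$ equals $1$. A set $\mathcal G\subseteq[K]$ is \emph{balanced} if, for some profile $m$, there are convex combinations $w^{(\ell)}$ of $(\ell,m)$-admissible vectors, one for each $\ell\in\mathcal G$, such that
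\[
\sum_{\ell\in\mathcal G}w^{(\ell)}=(C,\ldots,C)\qquad\text{with }C\geq|\mathcal G| .
\]
Necessarily $C=\frac1N\sum_{\ell\in\mathcal G}\ell$.

\begin{lemma}\label{lem:partition}
If $2N\leq K\leq N(N+1)/2$, then $[K]$ can be partitioned into balanced sets.
\end{lemma}

The proof is in the appendix. For $(N,K)=(3,6)$, the set $\{1,2,6\}$ is balanced by the profile $(1,3,2)$, because
\[
(1,0,0)+(1,0,1)+(1,3,2)=(3,3,3).
\]
The set $\{3,4,5\}$ is balanced by the profile $(2,2,2)$, by averaging over permutations of the coordinates.

\begin{proof}[Proof of the converse in Theorem \ref{thm:exact}]
Let $\pi$ and $\tau$ be independent uniform permutations of the users and of the files. For any fixed $n$, put
\[
g_\ell=\E\,H\big(Z_{\pi(\ell)}\,\big|\,Z_{\pi(1)},\ldots,Z_{\pi(\ell-1)},W_{\overline{\tau(n)}}\big),
\]
where $\E$ averages the entropy over the permutations. This does not depend on $n$. The caches are functions of the files, so the chain rule gives $\sum_{\ell=1}^Kg_\ell\leq1$.

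Fix a profile $m$. Given $\tau$, let $d$ be uniform among the demands in which file $\tau(n)$ is requested $m_n$ times for every $n$. Put $\alpha_n=\E\,a_{d,\tau(n)}$ and $\bar\rho=\E\,\rho_d$. Then $\bar\rho\geq0$, and $\sum_n\alpha_n+\bar\rho\leq\Delta$ by (\ref{eq:budget}).

Let $w$ be $(\ell,m)$-admissible with $w_{n_0}=1$. There is a demand $d^\circ$ of profile $m$ in which user $\ell$ requests file $n_0$ and, for each $n\neq n_0$, exactly $w_n$ of the users $1,\ldots,\ell-1$ request file $n$. Define $d$ by $d_{\pi(k)}=\tau(d^\circ_k)$. Then $(\tau,d)$ has the distribution just described. Applying Lemma \ref{lem:step} with $i=\pi(\ell)$ and $\mathcal U=\pi([\ell-1])$, and averaging, we get
\[
g_\ell\geq M-\bar\rho-\sum_nw_n\alpha_n .
\]
This extends to convex combinations of admissible vectors. For a balanced set $\mathcal G$ with profile $m$, it follows that
\[
\sum_{\ell\in\mathcal G}g_\ell\geq|\mathcal G|M-|\mathcal G|\bar\rho-C\sum_n\alpha_n\geq|\mathcal G|M-C\Delta .
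\]
Summing over the partition of Lemma \ref{lem:partition} gives
\[
1\geq KM-\frac{K(K+1)}{2N}\,\Delta ,
\]
which is $\Phi\geq0$ by (\ref{eq:Phi}).
\end{proof}

\subsection{Comparison with Known Schemes}

Write $j^{\underline i}=j(j-1)\cdots(j-i+1)$. Telescoping the numerator in (\ref{eq:new}) gives
\begin{align}
M_{j,0}=\sum_{i=1}^N\frac{\binom{L-i}{j-i}}{\binom Lj}=\sum_{i=1}^N\frac{j^{\underline i}}{L^{\underline i}},\qquad R_{j,0}=N\left(1-\frac jL\right). \label{eq:falling}
\end{align}
These formulas also give the point $(0,N)$ at $j=0$. They show that $M_{j,0}$ is strictly convex in $j$, so every point of (\ref{eq:LLKL}) is a corner of its envelope.

\begin{proof}[Proof of Corollary \ref{cor:TC}]
Put $\bar p=1-p$ and $s=t(N-1)=p(L-1)$. Share memory between $j=s$ and $j=s+1$, with $b=0$ and weights $\bar p$ and $p$. The mean of $j$ is $pL$, so the rate is $N(1-p)$. By (\ref{eq:falling}), the memory is $p+\sum_{i=2}^NT_i$, where
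\[
T_i=\frac{s^{\underline{i-1}}}{(L-1)^{\underline{i-1}}}\left(p-\frac{(i-1)\bar p}{L}\right)\leq p^{i-1}\left(p-\frac{(i-1)\bar p}{L}\right)\leq p^i .
\]
The bracket is positive because $s\geq N$, and the first inequality is strict for $i=3$. Consequently
\[
\sum_{i=2}^N(p^2-T_i)>p\bar p\left[(N-2)p+\frac{1+2p}{L}\right].
\]
The memory in (\ref{eq:TC}) equals $p+(N-1)\big(p^2-\frac{p\bar p}{K-1}\big)$. It therefore suffices to show that the square bracket is at least $\frac{N-1}{K-1}$. Recall that $p\geq2/K$. For $N\geq4$, the term $(N-2)p$ is enough, since $K(N-3)\geq N(N-3)\geq2(N-2)$. For $N=3$, the bracket exceeds $\frac2{K-1}$ by at least $\frac{(K-3)(K+2)}{K(K-1)(2K+1)}\geq0$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $K\geq2N$. Every point of the known inner bound of Section \ref{sec:known} satisfies $\Phi\geq0$. If $N\geq3$, equality holds only at $(1/K,\,N-N/K)$.
\end{prop}

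\begin{proof}
Since $\Phi$ is affine, it suffices to consider the two kinds of schemes separately.

\emph{The points (\ref{eq:LLKL}).} Let $Y$ be the size of the intersection of a uniform $j$-subset of $[L]$ with a fixed $K$-subset. Keeping the terms $i=1,2$ in (\ref{eq:falling}), we find
\[
\frac{\Phi}{N}\geq K(K-1)\frac{j(j-1)}{L(L-1)}-\frac{2Kj}{L}+2=\E\,(Y-1)(Y-2)\geq0 .
\]
If $N\geq3$ the last inequality is strict, because $Y=0$ is possible for $j\leq2$ and $Y\geq3$ is possible for $j\geq3$.

\emph{Segment schemes of order $t\geq1$.} We will show that
\begin{align}
N(M-1/K)\leq\gamma\Delta \label{eq:gamma}
\end{align}
for some $\gamma\leq(K+1)/2$, with $\gamma<(K+1)/2$ if $N\geq3$. This suffices. Indeed, $\Delta\geq0$ by (\ref{eq:budget}) and (\ref{eq:interf}), and (\ref{eq:Phi}) then gives $\Phi\geq K(K+1-2\gamma)\Delta\geq0$. If $N\geq3$ and $\Phi=0$, then $\Delta=0$ and $M=1/K$.

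Fix a demand in which each file $n$ is requested $m_n\in\{\lfloor K/N\rfloor,\lceil K/N\rceil\}$ times, and drop the subscript $d$. All $a_n$ are nonnegative by (\ref{eq:interf}). Let $Y_{k,n}$ be the collection of segments $W_{n,\mathcal S}$ with $k\in\mathcal S$, and put $\beta_{k,n}=H(Y_{k,n}|X,W_{\bar n})$. Suppose user $i$ requests $W_n$, and $\mathcal U$ is a set of $u$ users who do not. Since $(Y_{i,n},W_{\bar n})$ determines $Z_i$, the steps (\ref{eq:chain}) and (\ref{eq:own}) give
\begin{align}
\frac{\binom{K-1-u}{t-1}}{\binom Kt}=H\big(Y_{i,n}\,\big|\,Y_{k,n},\,k\in\mathcal U\big)\geq M-a_n-\rho-\sum_{k\in\mathcal U}\beta_{k,n}. \label{eq:segment}
\end{align}
For $t=1$, take $\mathcal U=\emptyset$ and sum over $n$. This gives (\ref{eq:gamma}) with $\gamma=N$.

For $t\geq2$, user $k$ recovers all of $Y_{k,1},\ldots,Y_{k,N}$. By the chain rule and (\ref{eq:interf}),
\begin{align}
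\sum_{n\neq d_k}\beta_{k,n}\leq H(Y_{k,1},\ldots,Y_{k,N}|X,W_{d_k})\leq a_{d_k}. \label{eq:add}
\end{align}
Let $u$ be $\lfloor(K-1)/2\rfloor$ or $\lceil(K-1)/2\rceil$ with equal probability. Choose $\mathcal U$ uniformly among the $u$-subsets of the $K-m_n\geq\lfloor K/2\rfloor$ users who do not request $W_n$. The ratio $\xi=(K-1-u)/(K-1)$ is at most $2/3$ and has mean $1/2$. The left side of (\ref{eq:segment}) is at most $t\xi^{t-1}/K\leq2\xi/K$, so its mean is at most $1/K$.

Put $\eta=\max_{n\neq n'}m_{n'}/(K-m_n)$. Then $\eta\leq1$, strictly if $N\geq3$. A user $k$ with $d_k\neq n$ belongs to $\mathcal U$ with probability $\frac{K-1}{2(K-m_n)}\leq\frac{\eta(K-1)}{2m_{d_k}}$. Averaging (\ref{eq:segment}), summing over $n$ and using (\ref{eq:add}), we obtain
\[
\frac NK\geq NM-N\rho-\left(1+\frac{\eta(K-1)}2\right)\sum_na_n .
\]
This gives (\ref{eq:gamma}) with $\gamma=\max\{N,\,1+\eta(K-1)/2\}$.
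\end{proof}

Thus the segment in Theorem \ref{thm:exact}, apart from its left endpoint, lies outside the known inner bound for all $N\geq3$ and $K\geq2N$. So do the points of Theorem \ref{thm:two} with $\Phi<0$.

\section{Conclusion}\label{sec:con}

We have enlarged the known achievable region for every $N\geq2$ and $K\geq2N$, and determined the optimal tradeoff on a new interval when $2N\leq K\leq N(N+1)/2$.

The gain from pruning is concentrated at small cache sizes, and it vanishes for $j>L-K$. We do not claim optimality beyond $M^*$, nor for the two-file codes. For $N=2$, the condition $K\leq N(N+1)/2$ marks exactly where $\Phi\geq0$ stops being true: the inequality holds at $K=3$ by \cite{VRJ}, and it fails for every $K\geq4$ by Theorem \ref{thm:two}. Whether this threshold is also sharp for $N\geq3$ remains open.

\section*{Appendix: Proof of Lemma \ref{lem:partition}}

Write $K=cN+r$ with $0\leq r<N$. The hypothesis gives $N\geq3$ and $2\leq c\leq(N+1)/2$. We construct balanced sets $\mathcal G_1,\ldots,\mathcal G_c$.

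\paragraph{The sets $\mathcal G_j$ for $j<c$.}
The integer $K-N-j+1$ lies between $0$ and $N(N-1)/2$, so it is the sum of the elements of some set $S_j\subseteq[N-1]$. Put
\[
\mathcal G_j=\{K-j+1\}\cup\{Nj-u:\ u\in S_j\}.
\]
These sets are disjoint, since $N(j-1)<Nj-u<Nj$ and $K-j+1>N(c-1)$. The elements of $\mathcal G_j$ sum to $NC$, where $C=1+j|S_j|\geq|\mathcal G_j|$.

Take the profile with $m_1=j$ in which $m_2,\ldots,m_N$ differ by at most one. These $N-1$ entries are all at least $c$. For $\ell=K-j+1$, use the vector $(1,m_2,\ldots,m_N)$.

For $\ell=Nj-u$, use a vector with first coordinate $j$ whose other coordinates lie in $\{0,\ldots,c\}$ and sum to $(N-1)j-u$. If $j=1$, such a vector is admissible. If $j\geq2$, we can also make the second coordinate equal to $1$, because
\[
0\leq(N-1)j-u-1\leq(N-1)j-2\leq(N-2)(j+1)\leq(N-2)c .
\]
These vectors remain admissible under any permutation of the coordinates $2,\ldots,N$.

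The first coordinates of all the chosen vectors add up to $C$. Let $v$ be the sum of the vectors for $\ell=Nj-u$, restricted to the coordinates $2,\ldots,N$. It is an integer vector with the same total as $v'=(C-m_2,\ldots,C-m_N)$, whose entries differ by at most one. Hence $v'$ is a convex combination of permutations of $v$. To see this, repeatedly move one unit between two entries of $v$ that differ by at least two. Each move is a convex combination of the identity and a transposition, and the process ends at a permutation of $v'$. Applying the same combination of permutations to each vector with $\ell=Nj-u$ balances $\mathcal G_j$.

\paragraph{The set $\mathcal G_c$.}
Let $\mathcal G_c$ consist of the remaining elements of $[K]$. Its largest element is $\ell^*=K-c+1$. It contains $N,2N,\ldots,(c-1)N$, as well as every $\ell$ with $N(c-1)\leq\ell\leq\ell^*$.

The condition $C\geq|\mathcal G_c|$ is equivalent to $\sum_{\ell\in\mathcal G_c}(\ell-N)\geq0$. The negative terms total at least $-N(N-1)/2$. If $c=2$, the elements $N,\ldots,2N-1$ contribute $N(N-1)/2$. If $c\geq3$, the $N-c+2\geq(N+3)/2$ elements from $N(c-1)$ to $Nc-c+1$ contribute at least $N$ each. So the condition holds.

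Take the profile with $r$ \emph{large} coordinates equal to $c+1$ and $e=N-r$ \emph{small} coordinates equal to $c$. Call $\ell$ \emph{free} if $\ell\leq(N-1)c+1$. A free $\ell$ has an admissible vector with all entries at most $c$, and averaging it over all permutations gives the constant vector. If $r=0$, every element of $\mathcal G_c$ is free and we are done.

Assume $r\geq1$. Define the \emph{excess} of a vector with sum $\ell$ as its total weight on the small coordinates minus $e\ell/N$. We will make one choice of vectors with total excess at most $0$, and another with total excess at least $0$. Some convex combination of the two has total excess $0$. Averaging it over the permutations within each class of coordinates then balances $\mathcal G_c$.

\emph{Total excess at most zero.} For free $\ell$, use the constant vector. Any other $\ell\in\mathcal G_c$ satisfies $N\leq\ell\leq\ell^*$. Put $1$ on a small coordinate and distribute the rest over the other coordinates, filling the large ones first. The large coordinates receive $\min\{\ell-1,r(c+1)\}\geq r\ell/N$, so the excess is at most $0$.

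\emph{Total excess at least zero.} For $\ell<\ell^*$, let $v^{(\ell)}$ have $1$ on a large coordinate, with the rest distributed over the other coordinates, filling the small ones first. It is admissible, and its weight on the small coordinates is $\min\{\ell-1,ec\}$. Its excess is therefore
\[
\frac{e(Nc-\ell)}{N}\quad\text{if }\ell>ec,\qquad\text{and}\qquad\min\{rj-1,\ e(c-j)\}\quad\text{if }\ell=jN,\ j<c .
\]
For $\ell^*$, put $1$ on a small coordinate and fill all the others. The excess is $e(Nc-\ell^*)/N-(c-1)$.

Every $\ell<\ell^*$ with $\ell\leq Nc$ has a choice of nonnegative excess: the constant vector if $\ell$ is free, and $v^{(\ell)}$ otherwise. We use this choice for all elements not mentioned in the two cases below.
\begin{itemize}
\item Suppose $r<c$. Then $\ell^*\leq Nc$, so the excess at $\ell^*$ is at least $-(c-1)$. Each of the $c-1$ vectors $v^{(jN)}$ has excess at least $1$, except when $r=j=1$. In that case, put the whole weight $N$ on the small coordinates, with one of them equal to $1$. This is possible because $N-1\leq(N-2)c$, and the excess is $1$. The total is nonnegative.
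\item Suppose $r\geq c$, and put $\delta=r-c+1$, so that $\ell^*=Nc+\delta$. Every $\ell$ with $|\ell-Nc|\leq\delta$ exceeds both $N(c-1)$ and $ec$. Use $v^{(\ell)}$ for those below $\ell^*$. The terms $e(Nc-\ell)/N$ cancel in pairs, so these elements, including $\ell^*$, have total excess $-(c-1)$. The vector $v^{(N)}$ has excess $\min\{r-1,e(c-1)\}\geq c-1$. The total is again nonnegative.
\end{itemize}
Thus $\mathcal G_c$ is balanced. \qed

\end{document}
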